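\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Deterministic particle approximation of the one-dimensional\\ Hughes model with nonlinear costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hughes' model for the evacuation of a corridor is a conservation law whose flux changes sign across a turning curve. The curve depends nonlocally on the density through a cost function. For general data, existence of solutions was known only for affine costs.

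We prove that global entropy solutions exist for every convex nondecreasing cost, including Hughes' original one, and every measurable initial density of finite cost. They are obtained from follow-the-leader approximations, whose entropy dissipation replaces the missing $BV$ estimate.

The turning curve cannot be Lipschitz in general. We show that it is always absolutely continuous and that, if the density stays below its maximal value, it is H\"older continuous of every exponent less than one for positive times.
\end{abstract}

\section{Introduction}

The subject of this paper is the one-dimensional Hughes model \cite{H}
\begin{align}
&\partial_t\rho+\partial_x\big(\sign(x-\xi(t))f(\rho)\big)=0,\qquad t>0,\ x\in\R,\label{eq:pde}\\
&\int_{-1}^{\xi(t)}c(\rho(t,x))\dd x=\int_{\xi(t)}^1c(\rho(t,x))\dd x.\label{eq:bal}
\end{align}
Here $\rho\in[0,1]$ is the density of a crowd in the corridor $(-1,1)$. Each pedestrian walks with speed $v(\rho)=f(\rho)/\rho$ towards the exit that is currently cheaper, and the two exits cost the same at the \emph{turning point} $\xi(t)$. As in \cite{ARS,Sur}, the exits are open ends, so \eqref{eq:pde} is posed on the whole line. The flux satisfies
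\begin{equation}\label{eq:f}
f\in C^2([0,1]),\qquad f(0)=f(1)=0,\qquad f''\le-\kappa<0,
\end{equation}
and we set $L=\max|f'|$. The cost satisfies
\begin{equation}\label{eq:c}
c:[0,1]\to[1,+\infty]\text{ is continuous, convex, nondecreasing, finite on }[0,1),\text{ and }c(0)=1.
\end{equation}
The initial datum $\bar\rho:\R\to[0,1]$ is measurable, with
\begin{equation}\label{eq:datum}
\bar\rho=0\text{ outside }(-1,1),\qquad\int_{-1}^1c(\bar\rho)\dd x<+\infty.
\end{equation}
Finiteness of the cost is what gives \eqref{eq:bal} a meaning at $t=0$. The main example is Hughes' own choice, in which the cost is the travel time:
\begin{equation}\label{eq:hughes}
f(\rho)=\rho(1-\rho),\qquad c(\rho)=\frac1{v(\rho)}=\frac1{1-\rho}.
\end{equation}

\begin{definition}\label{def:sol}
An \emph{entropy solution} is a pair $\rho\in C([0,\infty);L^1(\R;[0,1]))$, $\xi\in C([0,\infty);(-1,1))$ such that $\rho(0)=\bar\rho$, the integrals in \eqref{eq:bal} are finite and equal for every $t\ge0$, and
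\begin{equation}\label{eq:kru}
\iint|\rho-k|\partial_t\varphi+\sign(x-\xi(t))\sign(\rho-k)\big(f(\rho)-f(k)\big)\partial_x\varphi\dd x\dd t+2\int f(k)\varphi(t,\xi(t))\dd t\ge0
\end{equation}
for all $k\in[0,1]$ and all nonnegative $\varphi\in C_c^\infty((0,\infty)\times\R)$.
\end{definition}

This is the definition of \cite{ARS,Sur}, except that there $\xi$ is required to be Lipschitz. That requirement has to be relaxed: for \eqref{eq:hughes} there are data $\bar\rho\le1/2$ which admit no solution with $\xi$ Lipschitz up to $t=0$ (Remark~\ref{rem:ex}).

\medskip
The analysis of the model began with \cite{DMPW}, where the equation determining the direction of motion is regularized. For the model itself, Riemann-type data were studied in \cite{AD,EGR}. Global solutions with nonlinear costs were constructed by front tracking in \cite{AGR} and by particles in \cite{DFRR}, under symmetry or smallness conditions which prevent pedestrians from crossing the turning curve.

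Crossings generate nonclassical shocks, and the first general existence theorem allowing them is due to Andreianov, Rosini and Stivaletta \cite{ARS}. It concerns affine costs $c=1+\alpha\rho$, for which conservation of mass gives a Lipschitz bound on $\xi$. Andreianov and Girard \cite{AG} gave a fixed point proof. They reach nonlinear costs only after adding memory or relaxation to the dynamics of $\xi$. Storbugt \cite{St} introduced compensated compactness in the study of follow-the-leader schemes and applied it to Hughes' model, to our knowledge again with affine costs. Stability for affine costs is studied in \cite{AFRS}. Existence for general data and nonlinear costs, in particular for \eqref{eq:hughes}, was left open by these works; see the survey \cite{Sur}.

The obstacle is that, for nonlinear $c$, every shock in the corridor contributes to $\dot\xi$, while every variation of $\dot\xi$ can emit new waves. No general $BV$ estimate closing this loop is available.

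\medskip
Our approach resembles that of Daneri, Radici and Runa \cite{DRR}. For an aggregation-diffusion equation, they prove compactness of the particle scheme of \cite{DR} without propagating a $BV$ bound. They differentiate an energy along the particle flow, and read off from its dissipation a discrete $W^{1,2}$ bound on a nonlinear function of the density. We work with the energy $\int\rho^2$. In Hughes' model the dissipation turns out to control the turning curve as well.

The approximations $(\rho^N,\xi^N)$ are defined in Section~\ref{sec:scheme}. They consist of $N+1$ particles which choose their exit anew after each time step $\tau$, and $\rho_i$ denotes the density between two consecutive particles.

\begin{theorem}[Uniform bounds]\label{thm:bounds}
Let $0\le\bar\rho\le R\le1$, $\bar\rho\not\equiv0$, and $c\in C^2([0,R])$. For all $N\ge1$ and $\tau\in(0,1]$ the approximation is defined for all times, $0\le\rho^N\le R$, and
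\[
\int_0^\infty\sum_{i=0}^N\big|\rho_i^{3/2}-\rho_{i-1}^{3/2}\big|^2\dd t\le C,\qquad\TV(\xi^N;[0,T])\le C(1+T)\quad\text{for all }T>0,
\]
where $C$ depends only on $f$ and $\|c\|_{C^2([0,R])}$.
\end{theorem}

These bounds allow us to let the number of particles tend to infinity.

\begin{theorem}\label{thm:conv}
In the setting of Theorem~\ref{thm:bounds}, let $N\to\infty$ and $\tau=\tau_N\to0$. Along a subsequence, $\rho^N\to\rho$ in $C([0,T];L^1(\R))$ and $\xi^N\to\xi$ uniformly on $[0,T]$ for every $T>0$, and $(\rho,\xi)$ is an entropy solution.
\end{theorem}

Convexity and monotonicity of $c$ play no role in these two theorems. We use them to remove the smoothness of the cost, and to admit data which reach the maximal density even when $c(1)=+\infty$.

\begin{theorem}[Global existence]\label{thm:exist}
Under the assumptions \eqref{eq:f}, \eqref{eq:c} and \eqref{eq:datum}, Hughes' model has an entropy solution.
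\end{theorem}

The last result shows how little is lost by not imposing Lipschitz continuity on $\xi$.

\begin{theorem}[Regularity]\label{thm:reg}
Assume \eqref{eq:f}, \eqref{eq:c} and \eqref{eq:datum}, let $(\rho,\xi)$ be any entropy solution and let $T>0$.
\begin{enumerate}
\item[(i)] The curve $\xi$ is absolutely continuous on $[0,T]$, and $\int_0^T|\dot\xi|\dd t\le LT+\frac12\int_{-1}^1(c(\bar\rho)-1)\dd x$.
\item[(ii)] Suppose that $c$ is Lipschitz on $[0,\|\bar\rho\|_\infty]$, as is the case whenever $\|\bar\rho\|_\infty<1$. For every $\theta\in(0,1)$ and $t_0\in(0,T)$ there is $C$ such that, for $s,t\in[t_0,T]$ and $y\in\R$,
\[
|\xi(t)-\xi(s)|+\|\rho(t)-\rho(s)\|_{L^1}\le C|t-s|^\theta,\qquad\|\rho(t,\cdot+y)-\rho(t)\|_{L^1}\le C|y|^\theta.
\]
If $\bar\rho\in BV(\R)$, one can take $t_0=0$.
\end{enumerate}
\end{theorem}

Three mechanisms are at work:
\begin{itemize}
\item the dissipation of $\int\rho^2$ makes the particle scheme consistent and compact, whatever the motion of the turning point;
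\item the cost is itself an entropy, so the turning point can move fast only by consuming entropy, of which there is a finite supply;
\item however fast it moves, the turning point creates oscillations in the density at a bounded rate (Lemma~\ref{lem:rate}).
\end{itemize}
The second and third points are the new ingredients. We do not decide whether $\xi$ is Lipschitz for positive times or for all $BV$ data, and we do not address uniqueness.

\section{Preliminary facts}

\subsection{Entropy inequalities and classical tools}

Since $v(u)=\int_0^1f'(su)\dd s$, we have $v\in C^1([0,1])$, $0\le v\le L$ and $v'\le-\kappa/2$. We write $\hat\rho$ for the maximum point of $f$, and
\[
\sigma(t,x)=\sign(x-\xi(t)),\qquad\eta_k(u)=(u-k)_+,\qquad q_k(u)=\chi_{\{u>k\}}\big(f(u)-f(k)\big).
\]
Note that $|q_k|\le L\eta_k$. Define the distributions $\mu_k=-\partial_t\eta_k(\rho)-\partial_x(\sigma q_k(\rho))$. As $|u-k|=2\eta_k(u)-u+k$ and $\partial_x\sigma=2\delta_{x=\xi(t)}$, inequality \eqref{eq:kru} says that $2\mu_k\ge\mu_0$. Taking first $k=0$ and $k=1$, we see that the family \eqref{eq:kru} is equivalent to
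\begin{equation}\label{eq:mu}
\mu_0=0,\qquad\mu_k\ge0\quad\text{for all }k\in[0,1].
\end{equation}
In particular the mass is conserved. For an entropy solution, a bounded Lipschitz function $\psi(t,x)$ and $0\le s<t$,
\begin{equation}\label{eq:test}
\int\psi\,\eta_k(\rho)\dd x\Big|_s^t=\int_s^t\!\!\int\eta_k(\rho)\partial_t\psi+\sigma q_k(\rho)\partial_x\psi\dd x\dd r-\int_{(s,t]\times\R}\psi\dd\mu_k.
\end{equation}
Letting $\psi$ increase to the characteristic function of an open interval $I$, bounded or not, gives
\begin{equation}\label{eq:interval}
\Big|\int_I\eta_k(\rho(s))-\eta_k(\rho(t))\dd x-\mu_k((s,t]\times I)\Big|\le2L(t-s).
\end{equation}
By \eqref{eq:c} there is a nonnegative measure $\gamma$ on $[0,1)$, finite on compact subsets, such that
\begin{equation}\label{eq:gamma}
c(u)=1+\int\eta_k(u)\dd\gamma(k),\qquad u\in[0,1].
\end{equation}
For $\phi\in L^1(-1,1)$ with $\phi\ge1$, let $\Xi[\phi]\in(-1,1)$ be the point that splits $\int_{-1}^1\phi$ into equal halves. Thus \eqref{eq:bal} reads $\xi(t)=\Xi[c(\rho(t))]$. For $a\in[-1,1]$ and $\tilde\phi\ge1$ we have
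\begin{equation}\label{eq:Xi}
2|\Xi[\phi]-a|\le\Big|\int_{-1}^a\phi-\int_a^1\phi\Big|,\qquad\text{hence}\qquad2|\Xi[\phi]-\Xi[\tilde\phi]|\le\|\phi-\tilde\phi\|_{L^1(-1,1)}.
\end{equation}

We use the following classical results; see \cite{K,T} and \cite[Chapters 6, 11 and 17]{D} for the first three.
\begin{enumerate}
\item[(T1)] Let $S_t^\pm$ be the Kruzhkov semigroup of $\partial_tu\pm\partial_xf(u)=0$ on $L^1(\R;[0,1])$. It is continuous in $t$, conserves mass, preserves order and commutes with translations. If $0\le u\le1$ satisfies Kruzhkov's inequalities for the sign $+$ in $\{t_1<t<t_2,\ x>a+L(t-t_1)\}$, and $u(t)\to g$ in $L^1$ as $t\downarrow t_1$, then $u(t)=S^+_{t-t_1}g$ in that region. The mirror statement holds for $S^-$.
\item[(T2)] (Oleinik) $\pm\partial_xS_t^\pm g\ge-1/(\kappa t)$ in the sense of distributions.
\item[(T3)] (Murat, Tartar) A sequence bounded both in $W^{-1,\infty}$ and in the space of measures is precompact in $H^{-1}_{\rm loc}$. If $A^n_1,B^n_1,A^n_2,B^n_2$ converge weakly$^*$ in $L^\infty$ to $A_1,B_1,A_2,B_2$, and both sequences $\partial_tA^n_i+\partial_xB^n_i$ are precompact in $H^{-1}_{\rm loc}$, then $A^n_1B^n_2-A^n_2B^n_1\rightharpoonup A_1B_2-A_2B_1$.
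\item[(T4)] (de la Vall\'ee Poussin, see \cite[Chapter IV]{S}) If $\xi$ is continuous and of bounded variation, the singular part of $|D\xi|$ is concentrated on the Lebesgue-null Borel set where $\xi'=\pm\infty$.
\end{enumerate}

\subsection{The particle scheme}\label{sec:scheme}

Let $\bar\rho$ and $c$ be as in Theorem~\ref{thm:bounds} and put $\ell=\frac1N\int\bar\rho$. Choose $-1=x_0(0)<\dots<x_N(0)=1$ so that $\bar\rho$ has mass $\ell$ between consecutive points. Set $\rho_{-1}=\rho_N=0$ and
\[
\rho_i(t)=\frac{\ell}{x_{i+1}(t)-x_i(t)}\quad(0\le i<N),\qquad\rho^N(t,x)=\sum_{i=0}^{N-1}\rho_i(t)\chi_{[x_i(t),x_{i+1}(t))}(x).
\]
At time $t_n=n\tau$ we compute $\xi_n=\Xi[c(\rho^N(t_n))]$. On $[t_n,t_{n+1})$ we set $\xi^N=\xi_n$ and $\sigma^N=\sign(x-\xi_n)$, and solve
\begin{equation}\label{eq:ode}
\dot x_i=v(\rho_i)\quad\text{if }x_i(t_n)\ge\xi_n,\qquad\dot x_i=-v(\rho_{i-1})\quad\text{if }x_i(t_n)<\xi_n.
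\end{equation}
This is a variant of the schemes of \cite{DFRR,ARS}.

The closed convex set $\{x_{i+1}-x_i\ge\ell/R\text{ for all }i\}$ contains the initial configuration, and the vector field is Lipschitz on it. On the face $\rho_i=R$, the derivative of $x_{i+1}-x_i$ is $v(\rho_{i+1})-v(R)$, $v(\rho_{i-1})-v(R)$ or $v(\rho_{i+1})+v(\rho_{i-1})$, and each of these is nonnegative. The set is therefore invariant. Hence the scheme is global, $\rho^N\le R$, and $\rho^N(t)$ is supported in $\{|x|\le1+Lt\}$. Since $x_0\le-1$ and $x_N\ge1$ at all times, there is an index $0\le j<N$ with $x_j<\xi_n\le x_{j+1}$ throughout $[t_n,t_{n+1}]$. We call $[x_j,x_{j+1})$ the \emph{turning cell}.

Finally, $\rho^N(0)\to\bar\rho$ in $L^1$. Indeed, $\rho^N(0)$ is obtained by averaging $\bar\rho$ on the cells. The cells longer than $\delta$ carry mass at most $2\ell/\delta$. On the others the $L^1$ error is small with $\delta$, uniformly in $N$, by density of continuous functions in $L^1$.

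\subsection{Bounds on the turning curve}

For an entropy solution define
\[
E_k(t)=\int_{-1}^1\eta_k(\rho(t))\dd x,\qquad\Phi(t)=\frac12\int_{-1}^1c(\rho(t))\dd x=1+\frac12\int E_k(t)\dd\gamma(k).
\]
Thus $\Phi(t)$ is the common value of the two sides of \eqref{eq:bal}.

\begin{lemma}\label{lem:basic}
Let $(\rho,\xi)$ be an entropy solution, $0\le s<t$ and $k\in[0,1]$.
\begin{enumerate}
\item[(i)] For $a<b$, $\int_a^b\eta_k(\rho(t))\le\int_{a-L(t-s)}^{b+L(t-s)}\eta_k(\rho(s))$. In particular $\rho\le\|\bar\rho\|_\infty$, and $\rho(t)$ is supported in $\{|x|\le1+Lt\}$.
\item[(ii)] The functions $E_k$ and $\Phi$ are continuous and nonincreasing, and
\begin{equation}\label{eq:key}
|\xi(t)-\xi(s)|\le L(t-s)+\Phi(s)-\Phi(t).
\end{equation}
\item[(iii)] If $\xi(r)+L(t-r)\le a$ for all $r\in[s,t]$, then on $(a,\infty)$ we have $\rho(t)=S^+_{t-s}\rho(s)$ and $\partial_x\rho(t)\ge-1/(\kappa(t-s))$. The mirror statement holds on the left of $\xi$.
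\end{enumerate}
\end{lemma}

\begin{proof}
Since $|q_k|\le L\eta_k$, a cutoff whose edge moves inwards with speed $L$ gives a nonpositive contribution to \eqref{eq:test}. This proves (i). Item (iii) follows from (T1) and (T2).

For (ii) we first look at the exits. On $\{x>1\}$ we have $\sigma=1$, and $q_{\hat\rho}\le0$. Using \eqref{eq:test} with $s=0$, $k=\hat\rho$ and a nondecreasing $\psi(x)\ge0$ vanishing for $x\le1$, we find $\rho\le\hat\rho$ on $\{x>1\}$. Hence $q_k(\rho)\ge0$ there for every $k$. A cutoff decreasing from $1$ to $0$ on $[1,1+\eps]$ therefore also gives a nonpositive contribution to \eqref{eq:test}. The left exit is symmetric. So $E_k$ is nonincreasing. It is continuous because $\rho$ is, and both properties pass to $\Phi$ by dominated convergence.

By symmetry, it suffices to prove \eqref{eq:key} when $a:=\xi(s)+L(t-s)<\xi(t)$. Combining a moving cutoff on the left with the exit cutoff on the right, we get $\int_a^1\eta_k(\rho(t))\le\int_{\xi(s)}^1\eta_k(\rho(s))$. Integrating with respect to $\gamma$ and using $c\ge1$,
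\[
\xi(t)-a+\Phi(t)\le\int_a^1c(\rho(t))\dd x\le\int_{\xi(s)}^1c(\rho(s))\dd x=\Phi(s).\qedhere
\]
\end{proof}

\section{Estimates on the entropy of the particle approximations}

We now compute the entropy balance of the scheme exactly. Let $w^N(t,\cdot)$ be continuous, affine on each cell, constant outside $[x_0,x_N]$, and equal to $\dot x_i$ at $x_i$. Put
\[
e^N=\rho^N\big(w^N-\sigma^Nv(\rho^N)\big),\qquad\text{so that }|e^N|\le2L.
\]
Let $(a_i,b_i)$ be the densities behind and ahead of the $i$-th particle. That is, $(a_i,b_i)=(\rho_{i-1},\rho_i)$ in the first case of \eqref{eq:ode} and $(a_i,b_i)=(\rho_i,\rho_{i-1})$ in the second. For $\eta\in C^2([0,R])$ with $\eta(0)=0$, define
\[
q(u)=\int_0^u\eta'f',\qquad P(u)=u\eta'(u)-\eta(u),\qquad d_\eta(a,b)=\int_a^b\big(P(u)-P(a)\big)|v'(u)|\dd u.
\]

\begin{lemma}\label{lem:identity}
In the sense of distributions on $(0,\infty)\times\R$,
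\begin{equation}\label{eq:identity}
\partial_t\eta(\rho^N)+\partial_x\big(\sigma^Nq(\rho^N)+\eta'(\rho^N)e^N\big)=-\mu^N_\eta,
\end{equation}
where, $j$ being the index of the turning cell,
\[
\mu^N_\eta=\Big[\sum_{i=0}^Nd_\eta(a_i,b_i)\,\delta_{x_i(t)}+2\Big(\int_0^{\rho_j}\eta''f\Big)\delta_{\xi^N(t)}\Big]\dd t.
\]
\end{lemma}

\begin{proof}
As $\rho^N$ is continuous in time with values in $L^1$, it is enough to work on one interval $(t_n,t_{n+1})$. In each cell $\dot\rho_i=-\rho_i\partial_xw^N$, and the endpoints of the cells move with velocity $w^N$. Hence
\[
\partial_t\eta(\rho^N)+\partial_x\big(\eta(\rho^N)w^N\big)=-P(\rho^N)\partial_xw^N.
\]
Let $G(u)=\int_0^uPv'$ and
\[
B=P(\rho^N)\big(w^N-\sigma^Nv(\rho^N)\big)+\sigma^NG(\rho^N).
\]
The function $B$ is piecewise affine in $x$, with slope $P(\rho^N)\partial_xw^N$. At a particle $x_i$, whichever its direction, the jump of $B$ is
\[
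G(b_i)-G(a_i)-P(a_i)\big(v(b_i)-v(a_i)\big)=-d_\eta(a_i,b_i).
\]
At $\xi_n$ the jump is $2(G-Pv)(\rho_j)=-2\int_0^{\rho_j}P'v=-2\int_0^{\rho_j}\eta''f$. If $\xi_n=x_{j+1}$, these two jumps add up. Thus $\partial_t\eta(\rho^N)+\partial_x(\eta(\rho^N)w^N+B)=-\mu^N_\eta$. Finally $q=\eta v+G$, as one sees by differentiating, and so $\eta(\rho^N)w^N+B=\sigma^Nq(\rho^N)+\eta'(\rho^N)e^N$.
\end{proof}

Write $\mu^N$ for the measure associated with $\eta(u)=u^2$, and $\E^N(t)=\int\rho^N(t)^2\dd x$. Then $\E^N(0)\le2$.

\begin{corollary}\label{cor:diss}
If $\eta$ is convex then $\mu^N_\eta\ge0$. In general $|\mu^N_\eta|\le\frac12\|\eta''\|_\infty\mu^N$. Moreover
\begin{gather}
\frac\kappa6\int_s^t\sum_{i=0}^N(\rho_i+\rho_{i-1})(\rho_i-\rho_{i-1})^2\dd r\le\mu^N((s,t]\times\R)=\E^N(s)-\E^N(t),\label{eq:diss}\\
\|e^N\|_{L^1((0,T)\times\R)}\le C(f,T)N^{-1/3}.\label{eq:err}
\end{gather}
\end{corollary}

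\begin{proof}
The first two claims follow from $P'(u)=u\eta''(u)$. For $\eta(u)=u^2$ we have $P(u)=u^2$, so
\[
d_\eta(a,b)\ge\frac\kappa2\int_a^b(u^2-a^2)\dd u=\frac\kappa6(b-a)^2(b+2a).
\]
Integrating \eqref{eq:identity} over $(s,t]\times\R$ gives \eqref{eq:diss}.

On a cell $i>j$ the function $w^N$ goes from $v(\rho_i)$ to $v(\rho_{i+1})$, so the integral of $|e^N|$ over the cell is at most $\ell|v(\rho_{i+1})-v(\rho_i)|$. The cells $i<j$ are symmetric, and the turning cell contributes at most $2L\ell$. By \eqref{eq:diss}, $\int_0^\infty\sum_i|\rho_i-\rho_{i-1}|^3\dd t\le12/\kappa$. H\"older's inequality then yields
\[
\|e^N\|_{L^1((0,T)\times\R)}\le C\ell\big(T+(T(N+1))^{2/3}\big),
\]
and $\ell\le2/N$.
\end{proof}

\section{$BV$ bound on the discrete turning curve}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Global existence and the bound $\rho^N\le R$ were proved in Section~\ref{sec:scheme}. The first estimate follows from \eqref{eq:diss}, because $|a^{3/2}-b^{3/2}|^2\le\frac94(a+b)(a-b)^2$.

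For the second, apply Lemma~\ref{lem:identity} with $\eta=c-c(0)$. The flux in \eqref{eq:identity} is bounded by a constant, and $|\mu_\eta^N|\le C\mu^N$. Hence for every bounded interval $I$
\[
\Big|\int_Ic(\rho^N(t_{n+1}))-c(\rho^N(t_n))\dd x\Big|\le C\big(\tau+\E^N(t_n)-\E^N(t_{n+1})\big).
\]
We use this for $I=(-1,\xi_n)$ and $I=(\xi_n,1)$, which have equal cost at time $t_n$. By \eqref{eq:Xi},
\[
|\xi_{n+1}-\xi_n|\le C\big(\tau+\E^N(t_n)-\E^N(t_{n+1})\big).
\]
Summing over the $n$ with $t_{n+1}\le T$ concludes the proof.
\end{proof}

\section{Convergence of the scheme}

\subsection{Compactness in $L^1$}

The next statement serves both for the limit $N\to\infty$ and for the approximation of a general cost.

\begin{proposition}\label{prop:comp}
Let $\xi^n:[0,\infty)\to[-1,1]$ have uniformly bounded variation on every $[0,T]$, and set $\sigma^n=\sign(x-\xi^n(t))$. Let $\rho^n\in C([0,\infty);L^1(\R;[0,R]))$ be supported in $\{|x|\le1+Lt\}$, with $\rho^n(0)\to\bar\rho$ in $L^1$. Let $e^n$ be uniformly bounded and tend to $0$ in $L^1((0,T)\times\R)$ for every $T$. Assume that
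\begin{equation}\label{eq:approx}
\partial_t\eta(\rho^n)+\partial_x\big(\sigma^nq(\rho^n)+\eta'(\rho^n)e^n\big)\le0
\end{equation}
for every convex $\eta\in C^2([0,R])$ with $\eta(0)=0$, where $q=\int_0^{\,\cdot}\eta'f'$. Then, along a subsequence, $\xi^n\to\xi$ pointwise and $\rho^n\to\rho$ in $C([0,T];L^1(\R))$ for every $T$. The limit satisfies \eqref{eq:mu}.
\end{proposition}

\begin{proof}
\emph{Step 1: convergence in space and time.} By Helly's theorem we may assume that $\xi^n\to\xi$ pointwise, with $\xi$ locally of bounded variation. Then $\sigma^n\to\sigma$ almost everywhere. The left-hand side of \eqref{eq:approx} is a nonpositive measure of mass at most $2\|\eta'\|_\infty\|\rho^n(0)\|_{L^1}$, and it is bounded in $W^{-1,\infty}$. By (T3) it is precompact in $H^{-1}_{\rm loc}$. Since $e^n\to0$ and $\sigma^n\to\sigma$ in $L^2_{\rm loc}$, the same is true of $\partial_t\eta(\rho^n)+\partial_x(\sigma q(\rho^n))$.

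We use this for the convex entropies $u$ and $-f(u)$, whose fluxes are $f$ and $-g$ with $g(u)=\int_0^u(f')^2$. Let $\nu=\nu_{t,x}$ be the Young measure of a subsequence of $\rho^n$. The second part of (T3), after division by $\sigma=\pm1$, gives for almost every $(t,x)$
\[
\iint(a-b)\big(g(a)-g(b)\big)-\big(f(a)-f(b)\big)^2\dd\nu(a)\dd\nu(b)=0.
\]
The integrand is positive for $a\ne b$, by the Cauchy--Schwarz inequality and the strict monotonicity of $f'$. So $\nu$ is a Dirac mass, and $\rho^n\to\rho$ in $L^1((0,T)\times\R)$. Passing to the limit in \eqref{eq:approx}, and then taking $\eta(u)=\pm u$ and smooth convex approximations of $\eta_k$, we obtain \eqref{eq:mu}.

\emph{Step 2: continuity in time.} For $\eta(u)=\pm u$, \eqref{eq:approx} is a conservation law with bounded flux. The $\rho^n$ are therefore equicontinuous in time for the weak topology of $L^2$. Choosing the weakly continuous representative of $\rho$, we have $\rho(0)=\bar\rho$, and $\rho^n(t_n)\rightharpoonup\rho(t)$ whenever $t_n\to t$.

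The functions $\|\rho^n(t)\|_{L^2}^2$ are nonincreasing. Along a subsequence they converge pointwise to a nonincreasing function $\E(t)\ge\|\rho(t)\|_{L^2}^2$. The set $\mathcal T$ of times where equality holds contains $0$ and almost every $t$. If $s\in\mathcal T$ and $t>s$, then $\|\rho(t)\|_{L^2}\le\|\rho(s)\|_{L^2}$. So $\rho$ is strongly right-continuous at every point of $\mathcal T$.

Now fix $t_*>0$ and $\delta>0$, and let $a=\lim_{t\uparrow t_*}\xi(t)$. Choose $s\in\mathcal T\cap(t_*-\delta,t_*)$ such that $|\xi-a|<\delta$ on $(s,t_*)$. By (T1) and weak continuity,
\[
\rho(t)=S^\pm_{t-s}\rho(s)\quad\text{on }\{\pm(x-a)>(1+L)\delta\},\quad\text{for all }t\in[s,t_*].
\]
Hence $\limsup_{t\uparrow t_*}\|\rho(t)-\rho(t_*)\|_{L^1}\le2(1+L)\delta$. As $\delta$ is arbitrary, $\rho$ is strongly left-continuous at $t_*$. Letting $s\uparrow t_*$ in $\mathcal T$ we get $\E(t_*)\le\|\rho(t_*)\|_{L^2}^2$, so $t_*\in\mathcal T$.

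Thus $\mathcal T=[0,\infty)$, and both $\rho$ and $\E$ are continuous. Monotone functions converging pointwise to a continuous limit converge locally uniformly. So $t_n\to t$ implies $\|\rho^n(t_n)\|_{L^2}\to\|\rho(t)\|_{L^2}$, and therefore $\rho^n(t_n)\to\rho(t)$ strongly. This is the claimed convergence.
\end{proof}

\subsection{Identification of the limits}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By Theorem~\ref{thm:bounds}, Lemma~\ref{lem:identity} and Corollary~\ref{cor:diss}, Proposition~\ref{prop:comp} applies to $(\rho^N,\xi^N,e^N)$. The limit satisfies \eqref{eq:mu}, hence \eqref{eq:kru}. For $t\in[t_n,t_{n+1})$, \eqref{eq:Xi} gives
\[
2\big|\xi^N(t)-\Xi[c(\rho(t))]\big|\le\|c'\|_{L^\infty(0,R)}\|\rho^N(t_n)-\rho(t)\|_{L^1}.
\]
The right-hand side tends to $0$ uniformly on $[0,T]$. So $\xi(t)=\Xi[c(\rho(t))]$ for every $t$, the convergence of $\xi^N$ is uniform, and $\xi$ is continuous.
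\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We may assume $\bar\rho\not\equiv0$. Take smooth convex functions $\zeta_n$ on $\R$ with $(u-1/n)_+\le\zeta_n(u)\le u_+$. With $\gamma$ as in \eqref{eq:gamma}, put
\[
c_n(u)=1+\int_{[0,1-1/n]}\zeta_n(u-k)\dd\gamma(k).
\]
These costs are smooth on $[0,1]$, satisfy \eqref{eq:c}, and $c_n\le c$. Theorem~\ref{thm:conv} with $R=1$ provides entropy solutions $(\rho^n,\xi^n)$ with cost $c_n$ and datum $\bar\rho$. By \eqref{eq:key},
\[
\TV(\xi^n;[0,T])\le LT+\frac12\int_{-1}^1c(\bar\rho)\dd x.
\]
Writing $\eta(u)=\eta'(0)u+\int_0^1\eta''(k)\eta_k(u)\dd k$, we see that \eqref{eq:mu} implies \eqref{eq:approx} with $e^n=0$. Proposition~\ref{prop:comp} gives a limit $(\rho,\xi)$ satisfying \eqref{eq:mu}. It remains to pass to the limit in \eqref{eq:bal}.

For $K<1$ let $c^K=1+\int_{[0,K]}\eta_k\dd\gamma$, which is Lipschitz, and let $\tilde c^K=c-c^K$. By Lemma~\ref{lem:basic}(ii), $\int_{-1}^1\eta_k(\rho^n(t))\le\int_{-1}^1\eta_k(\bar\rho)$ for all $k$ and $t$, and the same holds for $\rho$. Therefore the integrals of $\tilde c^K(\rho^n(t))$ and $\tilde c^K(\rho(t))$ over $(-1,1)$ are at most
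\[
\eps_K:=\int_{-1}^1\tilde c^K(\bar\rho)\dd x.
\]
By \eqref{eq:datum}, $\eps_K\to0$ as $K\uparrow1$. If $1-1/n\ge K$, then $|c_n-c^K|\le\gamma([0,K])/n+\tilde c^K$. It follows that
\[
\limsup_{n\to\infty}\sup_{t\le T}\|c_n(\rho^n(t))-c(\rho(t))\|_{L^1(-1,1)}\le2\eps_K\qquad\text{for every }K<1.
\]
By \eqref{eq:Xi}, $\xi^n(t)\to\Xi[c(\rho(t))]$ locally uniformly. Hence $\xi$ is continuous and \eqref{eq:bal} holds for every $t$.
\end{proof}

\section{Regularity of the turning curve}

Throughout this section $(\rho,\xi)$ is an arbitrary entropy solution. We measure the oscillations of a compactly supported measurable function $g:\R\to[0,1]$ at scale $h>0$ by
\[
M_hg(x)=\esssup_{(x-h,x+h)}g,\qquad F_h[g]=\int_\R(M_hg-g)\dd x,
\]
and write $F_h(t)=F_h[\rho(t)]$. Both quantities are nondecreasing in $h$.

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item[(a)] If $|y|<h$, then $g(\cdot+y)\le M_hg$ a.e.\ and $\|g(\cdot+y)-g\|_{L^1}\le2F_h[g]$.
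\item[(b)] If $b-a\ge2h$, then $\int_{a+h}^{b-h}(M_hg-g)\dd x\le2h\TV(g;(a,b))$.
\item[(c)] $M_hS_t^\pm g\le S_t^\pm M_hg$ a.e. In particular $F_h[S_t^\pm g]\le F_h[g]$.
\item[(d)] If $0<\eps\le h$ and $I$ is an interval of length $6h$, then $\int_I(M_{h+\eps}g-M_hg)\dd x\le12\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (a) holds whenever $x+y$ is a Lebesgue point of $g$. The second follows because $g(\cdot+y)-g$ has zero mean. For (b), note that $M_hg(x)-g(x)\le|Dg|((x-h,x+h))$ a.e. For (c), apply $S_t^\pm$ to the first inequality in (a) and use Fubini's theorem and conservation of mass.

For (d), fix $k\in(0,1)$. The set $U=\{M_hg>k\}$ is the open $h$-neighbourhood of the support of the measure $\chi_{\{g>k\}}\dd x$, and $\{M_{h+\eps}g>k\}$ is the $\eps$-neighbourhood of $U$. The components of $U$ have length at least $2h$, so at most six of them lie within distance $\eps$ of $I$. Hence the two sets differ inside $I$ by measure at most $12\eps$. Integrating in $k$ gives (d).
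\end{proof}

Applying Lemma~\ref{lem:basic}(i) with $k$ equal to the essential supremum of $\rho(s)$ on the larger interval, we get for $s<t$
\begin{equation}\label{eq:Mprop}
M_h\rho(t)\le M_{h+L(t-s)}\rho(s),\qquad\text{in particular}\qquad\rho(t)\le M_{2L(t-s)}\rho(s)\ \text{ a.e.}
\end{equation}

\subsection{Absolute continuity}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(i)]
By \eqref{eq:key}, $\xi$ has bounded variation on $[0,T]$, with the stated bound. Let $Z=\{t\in(0,T):\xi'(t)=\pm\infty\}$. By (T4), it suffices to prove $|D\xi|(Z)=0$. From \eqref{eq:key}, the formula for $\Phi$ and \eqref{eq:interval}, and since $|Z|=0$,
\[
|D\xi|(Z)\le|D\Phi|(Z)=\frac12\int|DE_k|(Z)\dd\gamma(k),\qquad|DE_k|(Z)\le\mu_k(Z\times\R).
\]
So we only need to show that $\mu_k(Z\times\R)=0$ for each $k$. Define
\[
A_n^\pm=\big\{(t,x):\ 1/n<t\le T,\ \ \pm(x-\xi(r))\ge L(t-r)\text{ for all }r\in[t-1/n,t]\big\}.
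\]
These sets cover $Z\times\R$. Indeed, a point off the turning curve belongs to one of them because $\xi$ is continuous, and a point $(t,\xi(t))$ with $\xi'(t)=\pm\infty$ belongs to $A_n^\pm$ for large $n$. It is therefore enough to prove that the time marginal of $\mu_k$ restricted to $A_n^+$ is absolutely continuous, the case of $A_n^-$ being symmetric.

Let $1/n\le s<t\le T$ with $t-s\le1/(2n)$, and set
\[
a=\max\{\xi(r)+L(s-r):\ s-1/(2n)\le r\le s\}.
\]
Then $A_n^+\cap((s,t]\times\R)\subset(s,t]\times(a,\infty)$. By Lemma~\ref{lem:basic}(iii) and the bound on the support, $\TV(\rho(s);(a,\infty))\le C_Tn$. From \eqref{eq:Mprop} and Lemma~\ref{lem:M}(b),
\[
\int_a^\infty(\rho(t)-\rho(s))_+\dd x\le2L(t-s)+4L(t-s)C_Tn.
\]
By \eqref{eq:interval} with $k=0$, the integral of $\rho(t)-\rho(s)$ over $(a,\infty)$ is at most $2L(t-s)$ in absolute value. Hence $\int_a^\infty|\rho(t)-\rho(s)|\le Cn(t-s)$. Using \eqref{eq:interval} once more,
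\[
\mu_k\big(A_n^+\cap((s,t]\times\R)\big)\le\int_a^\infty|\rho(t)-\rho(s)|\dd x+2L(t-s)\le Cn(t-s),
\]
with $C$ independent of $s$ and $t$. This proves the claim.
\end{proof}

\subsection{H\"older continuity}

The following estimate takes the place of a total variation bound. Its constant depends neither on the scale $h$ nor on the speed of $\xi$.

\begin{lemma}\label{lem:rate}
For all $h>0$ and $0\le s<t$, we have $F_h(t)\le F_h(s)+14L(t-s)$.
\end{lemma}

\begin{proof}
Since mass is conserved, we must bound the increase of $\int M_h\rho$. Subdividing $[s,t]$, we may assume that $\eps:=L(t-s)\le h$ and $|\xi-z|\le h$ on $[s,t]$, where $z=\xi(s)$.

By Lemma~\ref{lem:basic}(iii), $\rho(t)=S^+_{t-s}\rho(s)$ on $(z+2h,\infty)$. By Lemma~\ref{lem:M}(c), $M_h\rho(t)\le S^+_{t-s}M_h\rho(s)$ on $(z+3h,\infty)$. As $S^+$ solves a conservation law with flux bounded by $L$,
\[
\int_{z+3h}^\infty M_h\rho(t)\dd x\le\int_{z+3h}^\infty M_h\rho(s)\dd x+\eps.
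\]
The same holds on $(-\infty,z-3h)$. On the remaining interval, which has length $6h$, the integral increases by at most $12\eps$, by \eqref{eq:Mprop} and Lemma~\ref{lem:M}(d).
\end{proof}

Next we bound $F_h(t)$ in terms of the past motion of the turning point. The function $\lambda(t)=2Lt-\Phi(t)$ is increasing, and by \eqref{eq:key}
\begin{equation}\label{eq:lambda}
|\xi(t)-\xi(s)|+L(t-s)\le\lambda(t)-\lambda(s),\qquad s<t.
\end{equation}
Given a starting time $t_0\ge0$, put $\omega(t,a)=\lambda(t)-\lambda(\max\{t-a,t_0\})$ for $t\ge t_0$ and $a>0$.

\begin{lemma}\label{lem:ages}
Let $t_0<t\le T$, $0<h\le1$ and $h_j=2^jh$. Let $J\ge0$ be the least integer with $h_J\ge T$. Then, with $C=C(f,T)$,
\[
F_h(t)\le2\min\Big\{F_h(t_0),\frac{Ch}{t-t_0}\Big\}+Ch\Big(1+\sum_{j=0}^J\frac{\omega(t,h_j)}{h_j}\Big).
\]
\end{lemma}

\begin{proof}
We estimate the integral of $M_h\rho(t)-\rho(t)$ over $(\xi(t),\infty)$; the other half-line is symmetric. Let $m\le J$ be the least index with $h_m\ge t-t_0$, and set $z_j=\xi(t)+\omega(t,h_j)$.

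For $j<m$, \eqref{eq:lambda} and Lemma~\ref{lem:basic}(iii) give $\partial_x\rho(t)\ge-1/(\kappa h_j)$ on $(z_j,\infty)$. Since $0\le\rho\le1$, it follows that
\[
\TV(\rho(t);(z_0,z_m))\le1+2\sum_{j<m}\frac{z_{j+1}-z_j}{\kappa h_j}\le1+\frac4\kappa\sum_{j=1}^m\frac{\omega(t,h_j)}{h_j}.
\]
By Lemma~\ref{lem:M}(b), this controls the contribution of $(z_0+h,z_m-h)$, if that interval is not empty. The intervals $(\xi(t),z_0+h)$ and $(z_m-h,z_m+h)$ contribute at most their total length $\omega(t,h)+3h$.

On $(z_m,\infty)$ we have $\rho(t)=S^+_{t-t_0}\rho(t_0)$. So $(z_m+h,\infty)$ contributes at most $F_h[S^+_{t-t_0}\rho(t_0)]$. This is at most $F_h(t_0)$ by Lemma~\ref{lem:M}(c). It is also at most $Ch/(t-t_0)$, by (T2), the bound on the support and Lemma~\ref{lem:M}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}(ii)]
By \eqref{eq:Mprop} and conservation of mass, for $s<t$,
\begin{equation}\label{eq:timeF}
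\|\rho(t)-\rho(s)\|_{L^1}\le2F_{2L(t-s)}(s),\qquad\lambda(t)-\lambda(s)\le2L(t-s)+\Lip(c)F_{2L(t-s)}(s),
\end{equation}
where $\Lip(c)$ is taken on $[0,\|\bar\rho\|_\infty]$. In view of \eqref{eq:lambda}, \eqref{eq:timeF} and Lemma~\ref{lem:M}(a), it suffices to show that $F_h(t)\le Ch^\theta$ for $0<h\le1$ and $t\in[t_0,T]$.

\emph{Step 1: the starting time.} We may assume that, for some constant $A$,
\begin{equation}\label{eq:start}
F_h(t_0)\le Ah^\theta\qquad\text{for all }h\in(0,1].
\end{equation}
If $t_0=0$ and $\bar\rho\in BV$, this follows from Lemma~\ref{lem:M}(b). If $t_0>0$, we decrease $t_0$ slightly so that $\lambda$ is differentiable at $t_0$. Lemma~\ref{lem:ages}, applied at time $t_0$ with starting time $0$, then gives $F_h(t_0)\le Ah\log(2/h)$ for some $A$, which implies \eqref{eq:start}.

\emph{Step 2: absorption.} Fix $h_*\in(0,1)$ and let
\[
X=\sup\{h^{-\theta}F_h(t):\ h_*\le h\le1,\ t_0\le t\le T\}.
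\]
This number is finite, because $F_h(t)\le2(1+LT+h)$. Let $p$ be a positive integer with $2^{p+1}L\ge1$, to be chosen later. Below, $C$ may depend on $f$, $\Lip(c)$, $T$ and $\theta$, but not on $p$ or $h_*$. For all $h\ge h_*$ we have $F_h(t)\le Xh^\theta+Ch$. So by \eqref{eq:timeF},
\begin{equation}\label{eq:omega}
\frac{\omega(t,a)}a\le C\big(1+Xa^{\theta-1}\big)\qquad\text{for }a\ge2^ph_*\text{ and }t\in[t_0,T].
\end{equation}
Take $h\in[h_*,1]$ and $t\in[t_0,T]$, and set $H=2^ph$. If $t\le t_0+H$, then Lemma~\ref{lem:rate} gives $F_h(t)\le Ah^\theta+14LH$. Otherwise the same lemma gives
\[
F_h(t)\le14LH+\frac1H\int_{t-H}^tF_h(s)\dd s,
\]
and we estimate $F_h(s)$ by Lemma~\ref{lem:ages}. The terms with $j>p$ are bounded directly by \eqref{eq:omega}. For $j\le p$ we use the average in $s$: since $\lambda$ is increasing and $h_j\le H$,
\[
\frac1H\int_{t-H}^t\frac{\omega(s,h_j)}{h_j}\dd s\le\frac{\omega(t,2H)}H\le C\big(1+XH^{\theta-1}\big).
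\]
The sum in Lemma~\ref{lem:ages} has at most $C\log(2/h)$ terms. In both cases we obtain
\begin{align*}
F_h(t)&\le2Ah^\theta+14L\,2^ph+Ch\log\frac2h+CXh\Big((p+1)H^{\theta-1}+\sum_{j>p}h_j^{\theta-1}\Big)\\
&\le\Big(2A+C2^p+C(p+1)2^{-p(1-\theta)}X\Big)h^\theta.
\end{align*}
Choose $p$ so large that $C(p+1)2^{-p(1-\theta)}\le1/2$. Then $X\le4A+C2^{p+1}$. This bound does not depend on $h_*$, and letting $h_*\to0$ completes the proof.
\end{proof}

\begin{remark}\label{rem:ex}
Lipschitz continuity of $\xi$ up to $t=0$ cannot be required in Definition~\ref{def:sol}. Consider \eqref{eq:hughes} with
\[
\bar\rho=\frac12\sum_{j\ge2}\chi_{(y_j,y_j+w_j)},\qquad y_j=\frac12+2^{-j},\qquad w_j=2^{-j-3},
\]
so that $\xi(0)=1/32$. Let $(\rho,\xi)$ be any entropy solution. For small $t$ we have $\xi(t)<1/4$, and $\rho(t)$ is supported in $(1/4,1)$. Hence $\rho(t)=S_t^+\bar\rho$ and $2\xi(t)=\int(c(\rho(t))-1)\dd x$. Thus $2(\xi(0)-\xi(t))$ is the amount of the convex entropy $c$ dissipated up to time $t$.

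Whenever $w_j\ge2t$, the shock from $0$ to $1/2$ issuing from $y_j$ is unperturbed on $[0,t]$, by finite speed of propagation. It dissipates $c$ at the rate $\frac32-2\log2>0$. Consequently
\[
2\,\frac{\xi(0)-\xi(t)}t\ge\Big(\frac32-2\log2\Big)\,\#\{j\ge2:w_j\ge2t\}\longrightarrow+\infty\qquad\text{as }t\downarrow0.
\]
\end{remark}

\end{document}
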